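# Caffarelli–Kohn–Nirenberg equations with a prescribed coefficient: degenerate parameters, large coefficients and a sharp flatness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli and Schneider solved the critical Caffarelli–Kohn–Nirenberg equation with coefficient $K=1+\varepsilon k$, $k(0)=k(\infty)=0$, for small $\varepsilon$ and non-degenerate parameters. For all $a<b<a+1$ we remove the non-degeneracy hypothesis and replace smallness by a one-sided bound on $K$. We also treat coefficients of arbitrary size under a flatness condition, and show that this condition is sharp. For $N\ge4$ and $a<b$, this determines exactly the parameters for which every smooth $K$ with $K(0)=K(\infty)>0$ admits a solution. Finally, we show that Smets' four-dimensional existence theorem fails in every dimension $N\ge5$.

## 1. Introduction

Let $N\ge3$, $a<\frac{N-2}2$, $a\le b<a+1$, $\lambda<(\frac{N-2-2a}2)^2$ and $p=\frac{2N}{N-2(1+a-b)}$. We study
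$$
-\operatorname{div}(|x|^{-2a}\nabla u)-\frac{\lambda u}{|x|^{2(1+a)}}=K(x)\frac{u^{p-1}}{|x|^{bp}},\qquad u\in D^{1,2}_a(\mathbb R^N),\quad u>0\ \text{ in }\mathbb R^N\setminus\{0\}.\tag{P}
$$
Here $D_a^{1,2}$ is the completion of $C_c^\infty$ under $\||x|^{-a}\nabla u\|_2$. Throughout, **$K$ is continuous and $K(0)=\lim_{|x|\to\infty}K(x)=1$**. It may change sign. We write $\bar K(x)$ for its mean over the sphere of radius $|x|$, and put
$$
\kappa=\sqrt{\Big(\frac{N-2-2a}{2}\Big)^2-\lambda},\qquad \kappa_j=\sqrt{\frac{4j(N+j-2)}{p^2-4}}\quad(j\ge1),\qquad \theta=2^{1-p/2}.
$$
The condition $a<b$ means $p<2^*=\frac{2N}{N-2}$.

### Known results

Felli and Schneider [FS1] proved that the radial solutions for $K\equiv1$ are non-degenerate exactly when $\kappa\notin\{\kappa_j\}$. (Their formula for $h_j$ has $N+j-1$ where their proof gives $N+j-2$.) Under this hypothesis, their main existence theorem [FS1, Theorem 1.3] solves (P) for $K=1+\varepsilon k$ and small $|\varepsilon|$.

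They also proved that extremals are non-radial for $\kappa>\kappa_1$. This is optimal: Dolbeault, Esteban and Loss [DEL] showed that for $a<b$, $\kappa\le\kappa_1$ and $K\equiv1$, the solution is radial and unique up to dilation. See [FLZ] for the symmetry range of the $L^p$ inequality, and [FP, ZZ] for degenerate stability at $\kappa=\kappa_1$. For $\kappa>\kappa_1$ the solutions have not been classified.

For coefficients that are neither radial nor almost constant, the strongest results I know are the following.

- Smets [Sm] solved (P) for positive $C^2$ coefficients when $N=4$, $a=b=0$ and $0<\lambda<1$. It is suggested in [FS1] that the restriction $N=4$ might be removable.
- Felli and Schneider [FS2] solved (P) when $a<b$, $\kappa<1$, $\kappa\le\frac{N-2}2$ and $p>\max(3,2/\kappa)$, which forces $N\le5$. Their $K\in C^2(S^N)$ is positive, and $0,\infty$ are critical points at which the Laplacians are nonzero and of equal sign. They do not need $K(0)=K(\infty)$.
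- Abdellaoui, Felli and Peral [AFP] treat $a=b=0$ under hypotheses that put the mountain-pass level below the compactness threshold.

For radial $K$ in the scalar curvature problem ($a=b=\lambda=0$), the role of flatness was found by Bianchi and Egnell [BE]; see also [Bi, ST].

### New results

**Theorem A.** *Let $a<b$.*

1. *For every $\kappa>0$ there is $\theta_*=\theta_*(N,p,\kappa)<1$ such that (P) has a solution whenever $K\ge\theta_*$.*
2. *If $\kappa\le\kappa_1$, it suffices that $\bar K\ge 2^{1-p/2}$.*

Thus for $a<b$ the Felli–Schneider theorem holds on all the excluded curves $\kappa=\kappa_j$, and no upper bound on $K$ is needed.

Call $K$ *flat* if $(1-K)_+=o(|x|^{2\kappa})$ as $x\to0$ and $(1-K)_+=o(|x|^{-2\kappa})$ as $|x|\to\infty$. The next theorem has no restriction on the size of $K$.

**Theorem B.** *Let $a<b$. Then (P) has a solution in each of the following cases.*

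1. *$\kappa\le\kappa_1$ and $\bar K$ is flat.*
2. *$\kappa>0$ is arbitrary, $K$ is flat, and $K\le1$. Instead of $K\le 1$, it suffices that $K\le1$ near $0$ and $\infty$ and that both*
$$I_\pm=\int_{\mathbb R^N}(1-K)|x|^{\mp p\kappa-N}dx\in(-\infty,+\infty]$$
*are nonzero.*
3. *$\kappa>\kappa_1$ and $K$ is differentiable at $0$ with $\nabla K(0)\ne0$.*

**Theorem C.** *Suppose that $a<b$, or that $a=b$ and $\kappa\le\frac{N-2}2$. Let $0<\gamma\le\kappa$. There is a radial $K$ with $0<K\le1$, smooth in $\mathbb R^N\setminus\{0\}$, for which (P) has no solution, radial or not. Near $0$ and $\infty$, for some $D>0$,*
$$K(x)=\exp\big(-4D|x|^{2\gamma}(1+|x|^{2\gamma})^{-2}\big).$$

Taking $\gamma=\kappa$ shows that $o$ cannot be replaced by $O$ in Theorem B(1) or B(2), for any value of the parameters. Also, $K\geq\theta_*$ cannot be replaced by $K>0$ in Theorem A.

**Corollary D.** *Identify $\mathbb R^N\cup\{\infty\}$ with $S^N$.*

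1. *Let $N\ge4$ and $a<b$. Then (P) is solvable for every $K\in C^2(S^N)$ with $K(0)=K(\infty)=1$ if and only if $\kappa<1$. For $\kappa\ge1$ there is a positive $C^\infty$ counterexample.*
2. *Let $N\ge5$, $a=b=0$ and $0<\lambda\le N(N-4)/4$. Then (P) has no solution for some positive $K\in C^\infty(S^N)$ with $K(0)=K(\infty)=1$.*

**What is not settled.** We prove no new existence result for $a=b$. There the Felli–Schneider theorem is false at $\kappa=\kappa_1$, by the Kazdan–Warner obstruction [KW] with $k=x_1/(1+|x|^2)$. The values $\kappa_j$, $j\ge2$, remain undecided for $a=b$. For $N=3$, our proof of Corollary D(1) leaves open the range $\kappa_1<\kappa<1$.

**Method.** Theorems A(2) and B(1) rest on [DEL] and on ideas of Bahri and Li [BL]. The main difficulty is the range $\kappa>\kappa_1$, where a min-max sequence may escape along an unknown, possibly degenerate solution of the equation with $K\equiv1$. We use a min-max with free endpoints, which forces the escape level to be approached from one side. A two-norm Łojasiewicz inequality then shows that the energy expands as it would in the non-degenerate case.

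## 2. Preliminaries

Set $u(x)=|x|^{-(N-2-2a)/2}v(t,\omega)$ with $t=-\ln|x|$ and $\omega=x/|x|$. As in [CW, FS1], (P) becomes
$$
Av:=-\Delta v+\kappa^2v=Kv^{p-1},\qquad 0<v\in H:=H^1(\mathcal C),\qquad \mathcal C=\mathbb R\times S^{N-1},\tag{2.1}
$$
and $K\to1$ uniformly as $|t|\to\infty$. We use the norm $\|v\|^2=\int|\nabla v|^2+\kappa^2v^2$ and the translations $\tau_sv=v(\cdot-s,\cdot)$. A *limit solution* is a solution of (2.1) with $K\equiv1$. In Sections 2–5 we assume $p<2^*$.

Suppose $v\in H$ solves $Av=Qv_+^{p-1}$ with $Q$ bounded. By standard elliptic theory, $v\in H^2\cap C^1$, $v\to0$ at both ends, and either $v>0$ or $v\equiv0$.

Comparison with the one-dimensional Green function $e^{-\kappa|t|}/(2\kappa)$ gives
$$
|F|\le e^{-\beta|t|},\ \ \beta>\kappa\quad\Longrightarrow\quad |A^{-1}F|\le C_\beta e^{-\kappa|t|}.\tag{2.2}
$$
By comparison, a limit solution $w$ is $O(e^{-\beta|t|})$ for every $\beta<\kappa$. Then (2.2) and the maximum principle yield
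$$
C^{-1}e^{-\kappa|t|}\le w\le Ce^{-\kappa|t|}.\tag{2.3}
$$
In the same way, every $\zeta\in H$ with $A\zeta=(p-1)w^{p-2}\zeta$ lies in $H^2$ and satisfies $|\zeta|\le Cw$.

Let $\Sigma$ be the unit sphere of $H$, and let $\Psi_K(v)=\int Kv_+^p$. This functional is $C^2$, and its gradient on $\Sigma$ is
$$
\nabla\Psi_K(v)=p\big(A^{-1}(Kv_+^{p-1})-\Psi_K(v)v\big).\tag{2.4}
$$
The *level* of a limit solution $w$ is $\Psi_1(w/\|w\|)=\|w\|^{2-p}$. We use the following published facts.

- $M=\max_\Sigma\Psi_1$ is attained [CW]. Maximizers $W$ are normalized limit solutions. Every limit solution satisfies $\|w\|^2\ge m:=M^{-2/(p-2)}$.
- If $\kappa\le\kappa_1$, the limit solution is unique up to translation and independent of $\omega$. If $\kappa>\kappa_1$, no maximizer is independent of $\omega$ [DEL, Corollary 1.3], [FS1].
- (Lions' lemma [Li].) If a bounded sequence in $H$ does not tend to $0$ in $L^p$, then suitable translates of a subsequence have a nonzero weak limit.

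**Lemma 1.** *Suppose that $K\equiv1$ or that (2.1) has no solution. Let $v_n\in\Sigma$ satisfy $\nabla\Psi_K(v_n)\to0$ and $\Psi_K(v_n)\to c>\theta M$. Then, along a subsequence, $\tau_{-s_n}v_n\to w/\|w\|$ in $H$ for some $s_n$ and some limit solution $w$ of level $c$. If (2.1) has no solution, then $|s_n|\to\infty$.*

*Proof.* Put $u_n=c^{-1/(p-2)}v_n$. Then $Au_n-K(u_n)_+^{p-1}\to0$ in $H^*$, and $\|u_n\|^2=c^{-2/(p-2)}<2m$.

A nonzero weak limit of $\tau_{-s_n}u_n$ is a translate of a solution of (2.1) if $s_n$ is bounded, and is a limit solution if $|s_n|\to\infty$. Under our hypothesis it is therefore always a limit solution. By Lions' lemma, one such limit $w$ exists.

If $\tau_{-s_n}u_n-w\not\to0$ in $L^p$, Lions' lemma gives a second such limit at diverging distance from the first. This forces $\liminf\|u_n\|^2\ge2m$, a contradiction. So the convergence holds in $L^p$, and by the equation it holds in $H$. ∎

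Levels of limit solutions are at most $M$. Hence Ekeland's principle and Lemma 1 give:
$$
\text{if (2.1) has no solution, then }\Psi_K(v)\le M\|v\|^p\text{ for all }v\in H.\tag{2.5}
$$

## 3. A two-norm Łojasiewicz inequality

Let $f(u)=\frac12\|u\|^2-\frac1p\int u_+^p$. Fix a limit solution $w$ and put
$$X=\{\psi\in H:\psi/w\in L^\infty\},\qquad\|\psi\|_X=\|\psi\|+\|\psi/w\|_\infty .$$
The reduction below follows Simon [Si]. The idea of gaining analyticity among functions comparable to a positive solution is used in [FeS]. What we need in addition is that $u$ is only close to $w$ in $H$, and that the Łojasiewicz exponent falls only on the weaker norm of $X^*$.

**Lemma 2.** *There are $C,\sigma>0$ such that to each $u$ in an $H$-neighbourhood of $w$ one can assign $U\in X$ with the following properties, where $\epsilon=\|f'(u)\|_{H^*}$.*

(a) *$\|u-U\|\le C\epsilon$. Moreover $U\to w$ and $\partial_tU\to\partial_tw$ in $X$ as $u\to w$ in $H$.*

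(b) *$|f'(u)\partial_tU|\le C\epsilon^2$.*

(c) *$|f(u)-f(w)|\le C\big(\epsilon^2+\|f'(u)\|_{X^*}^{1+\sigma}\big)$.*

*Proof.* **Reduction.** By (2.2), the map $g\mapsto A^{-1}(w^{p-1}g)$ is bounded from $L^\infty$ to $X$. Expanding $(u/w)^{p-1}$ and $(u/w)^p$ in binomial series in $L^\infty$, we see that $f$ and $\nabla f(u)=u-A^{-1}u^{p-1}$ are real analytic near $w$ in $X$.

The derivative of $\nabla f$ at $w$ is $L=I-(p-1)A^{-1}w^{p-2}$. On $H$ it is self-adjoint and a compact perturbation of $I$. Its kernel $Z$ is finite dimensional and contained in $X\cap H^2$.

The operator $A^{-1}w^{p-2}$ is also compact on $X$. Indeed, by (2.2) it is the norm limit of $A^{-1}1_{\{|t|\le R\}}w^{p-2}$ as $R\to\infty$. These operators are compact into $H$ and into $C(\{|t|\le R\})$. Any $z$ in their range satisfies $|z|\le e^{-\kappa(|t|-R)}\max_{|t|=R}|z|$ for $|t|\ge R$, so they are compact into $X$. By the Fredholm alternative, $L$ is an automorphism of both $Z^\perp$ and $X\cap Z^\perp$.

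The analytic implicit function theorem now gives an analytic map $\xi\mapsto U(\xi)\in w+\xi+(X\cap Z^\perp)$, defined for small $\xi\in Z$, with
$$U(0)=w,\qquad \zeta(\xi):=\nabla f(U(\xi))\in Z.$$
The function $g(\xi)=f(U(\xi))$ is analytic and $\nabla g(0)=0$. The finite-dimensional Łojasiewicz inequality gives $\sigma>0$ with
$$|g(\xi)-g(0)|\le C|\nabla g(\xi)|^{1+\sigma}.\tag{3.1}$$

**Proof of (a).** Let $P$ be the orthogonal projection onto $Z$. Given $u$, set $\xi=P(u-w)$, $U=U(\xi)$ and $r=u-U\in Z^\perp$. Since $f\in C^2(H)$,
$$(I-P)\nabla f(u)=(I-P)\big(\nabla f(u)-\nabla f(U)\big)=Lr+o(\|r\|).$$
So $\|r\|\le C\epsilon$, and then $\|\zeta\|\le C\epsilon$. Clearly $U\to w$ in $X$. Moreover, uniformly on $\mathcal C$,
$$A(U-w)=U^{p-1}-w^{p-1}+(p-1)w^{p-2}\zeta=o(1)\,w^{p-1}.$$
The global $H^2$ estimate, interior gradient estimates and (2.3) give $\|\partial_t(U-w)\|_X\to0$. Note also that $\partial_tw\in Z\subset X$.

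**A Taylor estimate.** For all numbers $U>0$ and $r\in\mathbb R$,
$$U\,\big|(U+r)_+^{p-1}-U^{p-1}-(p-1)U^{p-2}r\big|\le C(U^{p-2}r^2+|r|^p).$$
This is Taylor's formula if $|r|\le U/2$; otherwise the left side is at most $C|r|^p$. Since our function $U$ is comparable to $w$, it follows that for $\psi\in X$,
$$|f'(u)\psi-f'(U)\psi-f''(U)[\psi,r]|\le C\|\psi\|_X\,\epsilon^2.\tag{3.2}$$

**Proof of (b).** Translation invariance gives $f'(U)\partial_tU=0$ and $f''(U)[\partial_tU,r]=\langle\partial_t\zeta,r\rangle$. The latter is $O(\epsilon^2)$, because $Z\subset H^2$ is finite dimensional. Now apply (3.2).

**Proof of (c).** Take $\psi=\partial_{\xi_i}U$ in (3.2). Then $f'(U)\psi=\partial_ig(\xi)$. Differentiating the identity $f'(U(\xi))r=0$ with $r\in Z^\perp$ fixed gives $f''(U)[\psi,r]=0$. Hence
$$|\nabla g(\xi)|\le C(\|f'(u)\|_{X^*}+\epsilon^2).$$
Also $f(u)-g(\xi)=O(\epsilon^2)$, since $f'(U)r=0$. Now use (3.1). ∎

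**Corollary 3.** *There is $\theta_*\in[\theta,1)$ such that no limit solution has level in $(\theta_*M,M)$. If $\kappa\le\kappa_1$, one can take $\theta_*=\theta$.*

*Proof.* Otherwise there are limit solutions $w_n$ whose levels increase strictly to $M$. By Lemma 1, after translation a subsequence converges in $H$ to a limit solution $w$ of level $M$. Lemma 2(c) gives $f(w_n)=f(w)$ for large $n$. On limit solutions $f=(\frac12-\frac1p)\|\cdot\|^2$, so the levels agree, a contradiction. The last assertion follows from [DEL]. ∎

## 4. A min-max with free endpoints

A *crossing* is a continuous path $\Gamma:\mathbb R\to\Sigma$ with $\Gamma(s)=\tau_sW$ for large $|s|$, where $W$ is a maximizer of $\Psi_1$.

**Proposition 4.** *Suppose that (2.1) has no solution and that some crossing satisfies $c_0:=\inf\Psi_K\circ\Gamma>\theta M$. Then there are a limit solution $w$ with level in $[c_0,M)$ and a sequence $|s_n|\to\infty$ such that*
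$$
\limsup_{n\to\infty}\frac{\int(1-K)(\tau_{s_n}w)^p}{\int|1-K|(\tau_{s_n}w)^p}\le0.\tag{4.1}
$$

*Proof.* Write $\Psi=\Psi_K$ and note that $K\not\equiv1$. Fix $c_1\in(\theta M,c_0)$. Fix a smooth odd nondecreasing function $\phi$ with $\phi>0$ on $(0,\infty)$ and $\phi=1$ on $[1,\infty)$. Define
$$B_T^\pm(v)=\int\phi(\pm t-T)Kv_+^p,\qquad E_T^\pm=\{v\in\Sigma:B_T^\pm(v)\ge0\}.$$
We take $T$ so large that $K>0$ for $|t|\ge T-1$. The sets $E_T^\pm$ then shrink as $T$ increases.

**Step 1: no even splitting.** Let $\chi_1,\chi_2\ge0$ be Lipschitz functions of $t$ with $\chi_1^2+\chi_2^2=1$. For $v\in\Sigma$ put $d=\int(\chi_1'^2+\chi_2'^2)v_+^2$. Then $\sum_i\|\chi_iv_+\|^2\le1+d$. By (2.5), for both $F=\Psi$ and $F=\Psi_1$,
$$\min_iF(\chi_iv_+)\le\tfrac12\theta M(1+d)^{p/2}.\tag{4.2}$$

It follows that
$$E_T^+\cap E_T^-\cap\{\Psi\ge c_1\}=\emptyset\quad\text{for large }T.\tag{4.3}$$
Indeed, a point of this set satisfies $\int_{\pm t\ge T-1}Kv_+^p\ge c_1/2$ for both signs. Let the cutoffs make their transition in $[1-T,T-1]$, with $d=O(T^{-2})$. Since $K\to1$ at the ends, this contradicts (4.2) for $\Psi_1$.

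**Step 2: the levels.** Define
$$c(T)=\sup\big\{\min\Psi\circ\Gamma:\ \Gamma\in C([0,1],\Sigma),\ \Gamma(0)\in E_T^-,\ \Gamma(1)\in E_T^+\big\}.$$
This function is nonincreasing. A long piece of the given crossing is admissible, so $c_0\le c(T)\le M$.

By (4.3), every admissible path on which $\Psi\ge c_1$ has a subpath that lies in
$$S_T=\{v\in\Sigma: B_T^+(v)\le0,\ B_T^-(v)\le0\}$$
and joins $\{B_T^-=0\}$ to $\{B_T^+=0\}$.

Fix $T$. By Lemma 1, any sequence with $\nabla\Psi(v_n)\to0$ and $\Psi(v_n)\to c>\theta M$ has a subsequence along which
$$(B_T^+(v_n),B_T^-(v_n))\to(c,-c)\ \text{ or }\ (-c,c).\tag{4.4}$$
If $c(T)=M$, there would be a maximizing sequence for $\Psi$ on $\Sigma$ lying in $\{B_T^+=0\}$. By Ekeland's principle this contradicts (4.4). Therefore
$$c_\infty:=\lim_{T\to\infty}c(T)\in[c_0,M),\qquad c(T)\ge c_\infty .$$

**Step 3: almost critical points on the boundary.** We claim that for every large $T$ and every $\delta>0$ there are a sign, a point $v\in\Sigma$ and a unit vector $(\alpha^0,\alpha^1)\in\mathbb R^2$ with
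$$B_T^\pm(v)=0,\qquad|\Psi(v)-c(T)|\le\delta,\qquad\|\alpha^0\nabla\Psi(v)+\alpha^1\nabla B_T^\pm(v)\|\le\delta.\tag{4.5}$$
Suppose this fails for some $\delta$. We may assume $\delta<c_0-c_1$. Write $c=c(T)$.

On the closed set $\{B_T^\pm=0,\ |\Psi-c|\le\delta\}$ we have $\|\nabla B_T^\pm\|>\delta$. On this set, the component $Y$ of $\nabla\Psi$ orthogonal to $\nabla B_T^\pm$ also satisfies $\|Y\|>\delta$. The field $Y$ is bounded and locally Lipschitz. Its flow preserves $B_T^\pm$ and increases $\Psi$ at rate $\|Y\|^2$. So it takes every point of this set to level $c+\delta$ in finite time. By (4.3), these flow lines stay in $S_T$.

Attach such flow lines to the subpaths of Step 2. For every $\varepsilon\in(0,\delta)$ we obtain an admissible path in $S_T$ with $\Psi>c-\varepsilon$ everywhere and $\Psi\ge c+\delta$ at both endpoints.

By (4.4), there is $\rho\in(0,\delta)$ such that $\|\nabla\Psi\|\ge\rho$ whenever $|\Psi-c|\le\rho$ and $\max_\pm B_T^\pm\le c/2$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ below $c+\rho$ and to $0$ above $c+\delta$. There is a time $t_0>0$, independent of $\varepsilon$, during which the flow of $\chi(\Psi)\nabla\Psi$ keeps $S_T$ inside $\{\max_\pm B_T^\pm\le c/2\}$.

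This flow fixes the endpoints of our path. At time $t_0$ it produces an admissible path on which
$$\Psi\ge\min(c+\rho,\ c-\varepsilon+t_0\rho^2).$$
For small $\varepsilon$ this exceeds $c$, a contradiction. The claim follows.

**Step 4: convergence.** Let $T_n\to\infty$ and apply (4.5) with
$$\delta_n=\Big(\min_\pm\int|1-K|\,e^{-p\kappa|t\mp T_n|}\Big)^2 .$$
Then $0<\delta_n\to0$. After passing to a subsequence, and reflecting $t$ if necessary, the sign in (4.5) is $+$. Translate the resulting points by $-T_n$ and call them $v_n$. Let $K_n=\tau_{-T_n}K$ and $\ell_n=\Psi_{K_n}(v_n)$. Then
$$\ell_n\to c_\infty,\qquad \ell_n\ge c_\infty-\delta_n,\qquad\int\phi K_n(v_n)_+^p=0.\tag{4.6}$$
By (2.4) and its analogue for $B^+_{T_n}$,
$$\alpha_n^0\ell_nAv_n=(\alpha_n^0+\alpha_n^1\phi)K_n(v_n)_+^{p-1}+O(\delta_n)\quad\text{in }H^*.\tag{4.7}$$
We may assume $v_n\rightharpoonup v$ and $(\alpha_n^0,\alpha_n^1)\to(\alpha^0,\alpha^1)$.

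We first show $v_+\ne0$. Otherwise $(v_n)_+\to0$ in $L^p(\{|t|\le1\})$. By (4.6), the integrals of $K_n(v_n)_+^p$ over $\{t>1\}$ and over $\{t<-1\}$ then both tend to $c_\infty/2>\theta M/2$. Cutoffs with transition in $[-1,1]$ have $d\to0$, and this contradicts the translate of (4.2).

The limit of (4.7) is $\alpha^0c_\infty Av=(\alpha^0+\alpha^1\phi)v_+^{p-1}$. Since $\phi\ne0$ almost everywhere, we have $\alpha^0\ne0$, and hence $v>0$. Testing with $\partial_tv$ gives $\alpha^1\int\phi'v^p=0$. So $\alpha^1=0$, and $\alpha_n:=\alpha_n^1/\alpha_n^0\to0$.

Lemma 1 therefore applies to the untranslated points. Because $v\ne0$, the translations it provides differ from $T_n$ by a bounded amount. So $v_n\to v$ strongly along a subsequence, and
$$u_n:=\ell_n^{-1/(p-2)}v_n\to w\quad\text{in }H,$$
where $w$ is a limit solution of level $c_\infty$. Equation (4.7) becomes
$$f'(u_n)=(K_n-1)(u_n)_+^{p-1}+\alpha_n\phi K_n(u_n)_+^{p-1}+O(\delta_n).\tag{4.8}$$
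By (4.6),
$$\int K_n(u_n)_+^p=\|u_n\|^2=\ell_n^{-2/(p-2)}\le\|w\|^2+O(\delta_n).$$
Consequently
$$f(u_n)+\frac1p\int(1-K_n)(u_n)_+^p=\Big(\frac12-\frac1p\Big)\|u_n\|^2\le f(w)+O(\delta_n).\tag{4.9}$$

**Step 5: energy expansion.** Put
$$|z|_n=\Big(\int|1-K_n||z|^p\Big)^{1/p},\qquad h_n=|w|_n^p,\qquad\epsilon_n=\|f'(u_n)\|_{H^*}.$$
Then $h_n\to0$ and $\epsilon_n\to0$. By (2.3), $\delta_n=O(h_n^2)$. We also have $|\psi|_n\le C\|\psi\|$ and $|\psi|_n\le h_n^{1/p}\|\psi\|_X$.

Let $U_n$ be assigned to $u_n$ by Lemma 2. Part (a) gives
$$|(u_n)_+-w|_n\le o(h_n^{1/p})+C\epsilon_n.\tag{4.10}$$
Let $F_n=(K_n-1)(u_n)_+^{p-1}$. Hölder's inequality gives $|\int F_n\psi|\le|(u_n)_+|_n^{p-1}|\psi|_n$. With (4.10) and Young's inequality,
$$\|F_n\|_{H^*}\le C(h_n^{1-1/p}+\epsilon_n^{p-1}),\qquad\|F_n\|_{X^*}\le C(h_n+\epsilon_n^p).\tag{4.11}$$

Test (4.8) with $\partial_tU_n$. The coefficient of $\alpha_n$ tends to $-\frac1p\int\phi'w^p\ne0$. So Lemma 2(b) and (4.11) give
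$$|\alpha_n|\le C(h_n+\epsilon_n^2).$$
Taking the $H^*$ norm in (4.8) now gives $\epsilon_n\le C(h_n^{1-1/p}+\epsilon_n^{p-1}+\epsilon_n^2)$. Since $p>2$, we get $\epsilon_n\le Ch_n^{1-1/p}$. In particular,
$$\epsilon_n^2=o(h_n),\qquad\epsilon_n=o(h_n^{1/p}),\qquad\|f'(u_n)\|_{X^*}\le Ch_n .$$
Lemma 2(c) yields $f(u_n)=f(w)+o(h_n)$. By (4.10),
$$\int(1-K_n)(u_n)_+^p=\int(1-K_n)w^p+o(h_n).$$
Inserting both into (4.9) gives $\int(1-K_n)w^p\le o(h_n)$. This is (4.1) with $s_n=T_n$. ∎

## 5. Proofs of the existence theorems

In each proof we suppose that (2.1) has no solution and derive a contradiction.

**Proof of Theorem A.** Take $\theta_*$ from Corollary 3 and $\Gamma(s)=\tau_sW$. Since $K\ge\theta_*$ and $K\to1$ at the ends, $\Psi_K(\tau_sW)>\theta_*M$ for every $s$. This function of $s$ is continuous and tends to $M$ as $|s|\to\infty$. Hence $c_0>\theta_*M$, and Proposition 4 contradicts Corollary 3.

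If $\kappa\le\kappa_1$, we may take $\theta_*=\theta$. Also $W$ is independent of $\omega$, so $\Psi_K(\tau_sW)=\Psi_{\bar K}(\tau_sW)$. This proves (2). ∎

The next lemma uses the two-bump construction of Bahri and Li [BL].

**Lemma 5.** *If $K$ is flat, or if $\kappa\le\kappa_1$ and $\bar K$ is flat, then some crossing has $c_0>\theta M$.*

*Proof.* In the second case all functions below are independent of $\omega$, so we may replace $K$ by $\bar K$. Let $w=\sqrt m\,W$, a limit solution. For large $s$ put $w_1=\tau_{-s}w$ and $w_2=\tau_sw$. By (2.3),
$$q:=\langle w_1,w_2\rangle=\int w_1^{p-1}w_2=\int w_1w_2^{p-1}\ge C^{-1}e^{-2\kappa s},\qquad q\to0,$$
and $\int(w_1w_2)^{p/2}\le C(1+s)e^{-p\kappa s}=o(q)$.

Flatness means $(1-K)_+\le\beta(t)e^{-2\kappa|t|}$, with $\beta$ bounded and tending to $0$ at both ends. By dominated convergence,
$$\int(1-K)_+w_i^p\le Ce^{-2\kappa s}\int_{\mathbb R}\beta(t\pm s)e^{-(p-2)\kappa|t|}dt=o(q).$$

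For $y,z\ge0$ we have
$$(y+z)^p\ge y^p+z^p+py^{p-1}z+pyz^{p-1}-(p+1)(yz)^{p/2}.$$
Indeed, if $z\le y$, then $(y+z)^p\ge y^p+py^{p-1}z$ and $z^p\le yz^{p-1}\le(yz)^{p/2}$.

Let $u=\mu w_1+\nu w_2$ with $\mu,\nu\ge0$ and $\mu^2+\nu^2=1$. Then $\|u\|^2=m+2\mu\nu q$. Uniformly in $(\mu,\nu)$,
$$\frac{\Psi_K(u/\|u\|)}M\ge\mu^p+\nu^p+\frac{pq}m\,\mu\nu\,\big(\mu^{p-2}+\nu^{p-2}-\mu^p-\nu^p\big)-o(q).$$
We have $\mu^p+\nu^p\ge\theta$, with equality only at $\mu=\nu$. Near that point the coefficient of $q$ is bounded below by a positive constant. So for large $s$ the right side exceeds $\theta$ on the whole arc.

Complete the arc by the translates $\tau_{s'}W$ with $|s'|\ge s$. On these, $\Psi_K$ is close to $M$. ∎

**Proof of Theorem B(1).** Lemma 5 and Proposition 4 give a limit solution of level less than $M$. This contradicts [DEL]. ∎

**Proof of Theorem B(2).** If $K\le1$ and $K\not\equiv1$, then $I_\pm>0$. So it suffices to treat the more general hypothesis. On the cylinder, $I_\pm=\int(1-K)e^{\pm p\kappa t}$, and $(K-1)_+$ has compact support.

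Lemma 5 and Proposition 4 give $w$ and $s_n$ satisfying (4.1). By symmetry we may assume $s_n\to+\infty$. Put $z_n=e^{\kappa s_n}\tau_{s_n}w$. By (2.3), $z_n\le Ce^{\kappa t}$ everywhere and $z_n\ge C^{-1}e^{\kappa t}$ for $t\le s_n$. Also $Az_n\to0$ locally uniformly. So a subsequence converges locally uniformly to a solution of $Az=0$ comparable to $e^{\kappa t}$ on all of $\mathcal C$. Expansion in spherical harmonics shows that $z=c_we^{\kappa t}$ with $c_w>0$. There are three cases.

- If $I_+=+\infty$, then $\int(1-K)_+z_n^p\to\infty$ by Fatou's lemma, while $\int(K-1)_+z_n^p$ is bounded. The quotient in (4.1) tends to $1$.
- If $0<I_+<\infty$, then by dominated convergence the quotient tends to $I_+/\int|1-K|e^{p\kappa t}>0$.
- If $I_+<0$, apply the same limit to $W$ in place of $w$. It gives $\Psi_K(\tau_{s_n}W)>M$ for some $n$.

The first two cases contradict (4.1), and the third contradicts (2.5). ∎

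**Proof of Theorem B(3).** Let $e=\nabla K(0)/|\nabla K(0)|$. Symmetric decreasing rearrangement about $e$ on each sphere $\{t\}\times S^{N-1}$ preserves Lebesgue norms and does not increase the Dirichlet integral (see [SW]). So some maximizer $W$ is a function of $(t,\omega\cdot e)$ that is nondecreasing in $\omega\cdot e$. Since $\kappa>\kappa_1$, it is not independent of $\omega$. Hence
$$J=\int e^{-t}(\omega\cdot e)W^p>0.$$
The integral converges because $p\kappa>p\kappa_1>1$. Since $|K(x)-1|\le C|x|$, dominated convergence gives
$$e^s\big(\Psi_K(\tau_sW)-M\big)\to|\nabla K(0)|\,J>0\qquad(s\to+\infty).$$
This contradicts (2.5). ∎

## 6. Non-existence

We now allow $p=2^*$. Solutions of (2.1) are still bounded and in $H^2$, by the Brezis–Kato argument.

For $p=2^*$ we need a symmetry lemma. The choice of reflections goes back to Bianchi [Bi] (see also [JLX]), and the integral form of the moving plane method is that of Terracini [Te].

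**Lemma 6.** *Let $p=2^*$ and $\kappa\le\frac{N-2}2$. Let $0<K\le1$ be a smooth function of $t$ that is even and strictly increasing in $|t|$. Then every solution of (2.1) is independent of $\omega$.*

*Proof.* The function $u=|x|^{-(N-2)/2}v\in D^{1,2}(\mathbb R^N)$ solves
$$-\Delta u=\mu|x|^{-2}u+Ku^{p-1},\qquad 0\le\mu=\tfrac{(N-2)^2}4-\kappa^2<\tfrac{(N-2)^2}4 .$$
Fix orthogonal unit vectors $\nu$ and $e$. Let $U(y)$ be the Kelvin transform of $u$ under the inversion $x=e+2(y-e)/|y-e|^2$. Then $|x|=|y+e|/|y-e|$, and
$$-\Delta U=VU+\tilde KU^{p-1},\qquad V=\frac{4\mu}{|y-e|^2|y+e|^2},\qquad \tilde K(y)=K(x).$$
By Hardy's inequality and conformal invariance, $\int V\psi^2\le\frac{4\mu}{(N-2)^2}\int|\nabla\psi|^2$.

Write $y=y'+ze$ with $y'\perp e$. Then $V$ is nonincreasing in $|y'|$. Since
$$|t|=\frac12\Big|\ln\frac{|y'|^2+(z+1)^2}{|y'|^2+(z-1)^2}\Big|,$$
$\tilde K$ is strictly decreasing in $|y'|$ when $z\ne0$.

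For $\ell>0$ let $U_\ell$ be the reflection of $U$ in the plane $\{y\cdot\nu=\ell\}$. In the half-space $\{y\cdot\nu>\ell\}$ this reflection decreases $|y'|$. So there
$$-\Delta U_\ell\ge VU_\ell+\tilde KU_\ell^{p-1},$$
with strict inequality almost everywhere. Test with $\psi_\ell=(U-U_\ell)_+1_{\{y\cdot\nu>\ell\}}$. The Hardy, Sobolev and Hölder inequalities give
$$\|\psi_\ell\|_p^2\le C\|U\|_{L^p(\{\psi_\ell>0\})}^{p-2}\|\psi_\ell\|_p^2 .$$
Hence $\psi_\ell=0$ whenever $\int_{\{\psi_\ell>0\}}U^p$ is small, and in particular for large $\ell$.

The set of $\ell>0$ with $\psi_\ell=0$ is closed in $(0,\infty)$. It is also open. Indeed, if $\psi_\ell=0$, the strong maximum principle gives $U<U_\ell$ in the half-space, away from the two singular points. By dominated convergence, $\int_{\{\psi_{\ell'}>0\}}U^p\to0$ as $\ell'\to\ell$.

So $\psi_\ell=0$ for all $\ell>0$. Letting $\ell\to0$ and then replacing $\nu$ by $-\nu$, we find that $U$ is symmetric under reflection in $\nu^\perp$. The inversion commutes with this reflection, so $u$ is symmetric too. As $\nu$ is arbitrary, $u$ is radial. ∎

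**Proof of Theorem C.** Let $\eta(t)=\cosh^{-2}(\gamma t)$, which equals $4|x|^{2\gamma}(1+|x|^{2\gamma})^{-2}$. Let $\chi$ be smooth, even and nonincreasing in $|t|$, with $\chi=1$ for $|t|\le3$ and $\chi=0$ for $|t|\ge4$. Set
$$K(t)=\delta^{\chi(t)}e^{-D\eta(t)},\qquad 0<\delta<1 .$$
This function is even and strictly increasing in $|t|$. We fix $D$ below and then take $\delta$ small. Suppose $v$ solves (2.1). All constants below are independent of $\delta$ and $v$.

*A lower bound.* Take $\phi$ as in Section 4 and $\beta>0$. Multiply (2.1) by $\beta\phi\,v_t+\eta v$ and integrate by parts:
$$
\int\Big[\big(\eta+\tfrac\beta2\phi'\big)v_t^2+\eta'vv_t+\big(\eta-\tfrac\beta2\phi'\big)\big(|\nabla_\omega v|^2+\kappa^2v^2\big)\Big]=\int\Big(\eta K-\frac\beta p(\phi K)'\Big)v^p.\tag{6.1}
$$
Since $\gamma\le\kappa$, we have $|\eta'|=2\gamma|\tanh\gamma t|\,\eta<2\kappa\eta$. So for $|t|\ge1$, where $\phi'=0$, the left integrand is nonnegative. For a fixed small $\beta$, it is at least $cv^2$ on $\{|t|\le1\}$, with $c>0$.

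Now fix $D\ge p/(2\beta\gamma\tanh\gamma)$. For $|t|\ge1$,
$$(\phi K)'=|K'|\ge D|\eta'|K\ge\frac p\beta\,\eta K ,$$
so the right integrand is nonpositive there. For $|t|\le1$ we have $(\phi K)'\ge0$ and $\eta K\le\delta$. Thus (6.1) gives $c\int_{|t|\le1}v^2\le\delta\int_{|t|\le1}v^p$, and so
$$\max_{|t|\le1}v^{p-2}\ge c/\delta.\tag{6.2}$$

*A bound for the mean.* Let $\bar v(t)$ be the mean of $v$ over $S^{N-1}$. By Jensen's inequality,
$$-\bar v''+\kappa^2\bar v\ge K\bar v^{p-1}.$$
On $[4,5]$ we have $K\ge e^{-D}$. Testing there with $\sin\pi(t-4)$ gives
$$\min_{[4,5]}\bar v^{p-2}\le e^D(\pi^2+\kappa^2).$$
Moreover, $\bar v$ is the convolution of $e^{-\kappa|t|}/(2\kappa)$ with a nonnegative function, so $|\bar v'|\le\kappa\bar v$. Therefore
$$\bar v\le C\quad\text{on }[-1,1].\tag{6.3}$$

*The case $p=2^*$.* Lemma 6 gives $v=\bar v$. Then (6.2) and (6.3) are incompatible for small $\delta$.

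*The case $p<2^*$.* The function $\tilde v=\delta^{1/(p-2)}v$ solves $A\tilde v=e^{-D\eta}\tilde v^{p-1}$ in $\{|t|<3\}$. This equation does not involve $\delta$, and its positive solutions are uniformly bounded on $\{|t|\le2\}$.

Indeed, suppose they are not, and rescale at maximum points of $(\frac52-|t|)^{2/(p-2)}\tilde v$ in $\{|t|\le\frac52\}$. The limit is a bounded positive solution of $-\Delta U=c'U^{p-1}$ in $\mathbb R^N$ with $c'>0$. No such solution exists for $2<p<2^*$ [GS].

Hence $Kv^{p-2}\le C$ on $\{|t|\le2\}$. Harnack's inequality and (6.3) give $\max_{|t|\le1}v\le C\bar v(0)\le C$. For small $\delta$ this contradicts (6.2). ∎

**Proof of Corollary D.** If $\kappa\ge1$, take $\gamma=1$ in Theorem C. The resulting $K$ is positive and smooth on $S^N$. This proves the negative part of (1). It also proves (2), since there $1\le\kappa<\frac{N-2}2$.

Now let $N\ge4$, $a<b$ and $\kappa<1$. Since $p<2^*$, we have $\kappa_1>\frac{N-2}2\ge1>\kappa$. For $K\in C^2(S^N)$, Taylor's formula gives $\bar K=1+O(|x|^2)$ at $0$ and $\bar K=1+O(|x|^{-2})$ at $\infty$. So $\bar K$ is flat, and Theorem B(1) applies. ∎
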